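\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Focal radius under a Ricci lower bound]
{Focal radius estimates and Clifford rigidity under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the thresholds $\pi/2$ and $\pi/4$ for submanifolds of positively
curved manifolds persist when $M^{m+1}$ only satisfies $\Ric\ge m$. A closed
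immersed submanifold with infinite fundamental group has focal radius at most
$\pi/2$. If $M$ is complete, a closed two-sided embedded hypersurface with
$b_1(\Sigma)>b_2(M)$ has normal injectivity radius at most $\pi/4$. Both bounds
are sharp and rigid in every dimension, and so is a related bound for the
distance between linked sets. For a closed two-sided immersed hypersurface with
$b_p(\Sigma)\ne0$ we prove
\[
 r_f\le\frac\pi4+5\sqrt{\frac pm\log\frac{2m}p},
\]
provided that the Weitzenb\"ock term of $M$ on $p$-forms is at least $1$. This
condition is automatic for $p=1$. For $2\le p<m/2$ the error term has the
optimal order, up to the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Positive curvature limits how far one can travel from a submanifold before
meeting a focal point. Two values are distinguished. The first is $\pi/2$,
the focal radius of a great sphere. Guijarro--Wilhelm \cite{GW} showed that it
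is an upper bound for submanifolds of dimension at least $k$ when the
intermediate Ricci curvature satisfies $\Ric_k\ge k$. The second is $\pi/4$,
the focal radius of
\[
 S^p\left(\frac1{\sqrt2}\right)\times S^{m-p}\left(\frac1{\sqrt2}\right)
 \subset S^{m+1}(1).
\]
Chow--Wan \cite{CW} proved that it is an upper bound for hypersurfaces with
$b_p\ne0$, $p\le m/2$. They assume $\Ric_p\ge p$ and a sharp lower bound for
the Weitzenb\"ock term on every tangent hyperplane.

For a closed curve, or for a hypersurface with $b_1\ne0$, these hypotheses
amount to $\sec\ge1$. They are used to control individual principal curvatures,
whereas Ricci curvature controls only their sum. On the other hand, the
theorems of Myers and Bochner on the topology in degree one need nothing more
than Ricci curvature. It is therefore natural to ask whether the two
thresholds are already imposed by $\Ric\ge m$.

We give two answers. In degree one we obtain the exact constants and the
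equality cases: $\pi/2$ for immersed submanifolds, and $\pi/4$ for embedded
collars of hypersurfaces, under a topological condition that cannot be omitted.
In degree $p$ we obtain both thresholds for immersions, up to an error which
tends to zero with $p/m$. Here the Weitzenb\"ock term has to be positive, but
its size enters only through a logarithm.

Estimates of this kind go back to Gromov's band inequalities \cite{Gromov}.
In dimension three, the Clifford threshold was established by Zhu \cite{Zhu}
under $\sec\ge1$, and by Hirsch--Kazaras--Khuri--Zhang \cite{HKKZ} under Ricci
and $2$-Ricci bounds. Ge \cite{Ge} treated embedded hypersurfaces of round
spheres through the Gehring link problem; for immersions in round spheres see
also \cite{Codim2}. The Bochner technique was applied to bands with positive
isotropic curvature by Chow--Zhu \cite{CZ}, and to partially convex
hypersurfaces by Savo \cite{Savo} and Colombo--Onti \cite{CO}. We know of no
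earlier result that reaches the Clifford threshold from a Ricci bound in
dimension greater than three.

\subsection{Setup and main results}

Let $(M^{m+1},g)$ be a connected Riemannian manifold, $m\ge2$. It is not
assumed complete unless we say so. Submanifolds are closed, connected and of
positive codimension, and Betti numbers have real coefficients.

The focal radius $r_f(F,M)$ of an immersion $F:\Sigma\to M$ is the supremum of
all $r$ such that the normal exponential map is defined and nonsingular on the
normal vectors of length less than $r$. For an embedded submanifold, requiring
also injectivity defines the normal injectivity radius $r_i(\Sigma,M)$. For a
hypersurface with unit normal $\nu$ we write
\[
 \Phi(x,t)=\exp_{F(x)}(t\nu_x),\qquad A=\nabla\nu,\qquad H=\operatorname{tr}A .
\]

\begin{theorem}[The threshold $\pi/2$]\label{thm:half}
Assume $\Ric\ge m$, and let $F:\Sigma\to M$ be an immersion with
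$\pi_1(\Sigma)$ infinite. Then
\[
 r_f(F,M)\le\frac\pi2 .
\]
If $M$ is complete and equality holds, then $M$ has constant curvature $1$ and
$F$ is a closed geodesic.
\end{theorem}

\begin{theorem}[The Clifford threshold]\label{thm:clifford}
Let $M$ be complete with $\Ric\ge m$, and let $\Sigma\subset M$ be a two-sided
embedded hypersurface. Suppose that a component of $M\setminus\Sigma$ has
infinite fundamental group, as is the case if $b_1(\Sigma)>b_2(M)$. Then
\[
 r_i(\Sigma,M)\le\frac\pi4 .
\]
If equality holds, then $M$ has constant curvature $1$, and the preimage of
$\Sigma$ in $S^{m+1}(1)$ is congruent to
$S^1(1/\sqrt2)\times S^{m-1}(1/\sqrt2)$.
\end{theorem}

For $m=2$ one always has $b_2(M)=0$, and the estimate is known \cite{HKKZ}.
For $m=3$ the condition $b_1(\Sigma)\ne0$ alone is insufficient; see
Example \ref{ex:product}.

To state the estimate in higher degree, write the Hodge Laplacian of $M$ on
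$p$-forms as $\nabla^*\nabla+q^{(p)}$. For $1\le p\le m$ and $\kappa>0$, set
\begin{equation}\label{eq:eta}
 \eta=\left(\frac1m\max\left\{p\log\frac{2m}p,\ \log\frac m\kappa\right\}
 \right)^{1/2}.
\end{equation}
When $\kappa\ge1$, the maximum is given by the first entry.

\begin{theorem}[Focal radius estimate]\label{thm:focal}
Assume $\Ric\ge m$ and $q^{(p)}\ge\kappa>0$. Let $F:\Sigma\to M$ be an
immersion with $b_p(\Sigma)\ne0$. Then
\[
 r_f(F,M)\le\frac\pi2+10\eta .
\]
If $F$ is a two-sided hypersurface, then
\[
 r_f(F,M)\le\frac\pi4+5\eta .
\]
\end{theorem}

\subsection{Particular curvature hypotheses}

Since $q^{(1)}=\Ric$, the second hypothesis of Theorem \ref{thm:focal} is
redundant in degree one.

\begin{corollary}[Degree one]\label{cor:one}
If $\Ric\ge m$, every two-sided immersed hypersurface with $b_1\ne0$ satisfies
\[
 r_f(F,M)\le\frac\pi4+5\sqrt{\frac{\log 2m}m}.
\]
\end{corollary}

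In even dimension $m+1$, a lower bound $\sigma$ for the isotropic curvatures
$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}$ gives
$q^{(2)}\ge\frac{m-1}2\sigma$; see Micallef--Wang \cite{MW}.

\begin{corollary}[Degree two]
Let $m+1\ge4$ be even. If $\Ric\ge m$ and all isotropic curvatures are at least
$1$, every two-sided immersed hypersurface with $b_2\ne0$ satisfies
\[
 r_f(F,M)\le\frac\pi4+5\sqrt{\frac{2\log m}m}.
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm:focal} is informative only when $m/p$ is at least a few
hundred, and it does not contain the exact estimate of \cite{CW}. For $p\ge2$
an error term is unavoidable, by Example \ref{ex:sharp}. For $p=1$ and $m\ge4$
we have not been able to decide whether the error in Corollary \ref{cor:one}
can be removed.
\end{remark}

Section \ref{sec:links} contains a further application, a solution of the
Gehring link problem for curves under a Ricci bound.

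\begin{theorem}[Linked sets]\label{thm:link}
Let $M$ be complete with $\Ric\ge m$, and let $Z\subset M$ be closed. If an
immersed closed curve $\gamma$ has infinite order in $\pi_1(M\setminus Z)$, then
\[
 \operatorname{dist}(\gamma,Z)\le\frac\pi2 .
\]
If equality holds, then $M$ has constant curvature $1$, the preimage of $\gamma$
in $S^{m+1}(1)$ is a great circle, and the preimage of $Z$ lies in the
orthogonal great $(m-1)$-sphere.
\end{theorem}

\subsection{Outline of the proofs}

For Theorem \ref{thm:focal} we work on the whole tube rather than on $\Sigma$.
If the threshold is exceeded, the Ricci bound makes the mean curvature very
negative near every end of the tube. This is a local form of concentration of
measure \cite{GM}. An estimate of Agmon type \cite{Agmon} then shows that a
harmonic form must grow exponentially towards the ends. But the harmonic form
minimizes the $L^2$ norm in its class, and the full term $|A|^2$ in the Riccati
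equation provides a competitor that grows more slowly.

The sharp inequalities come from running Myers' argument \cite{Myers} in an
incomplete covering space. The main work is in the equality case. The maximum
principle proof of Cheng's diameter theorem \cite{Cheng,Esch} does not apply
directly, because minimizing geodesics may run into the missing boundary. A
mean value inequality shows that enough of them avoid it, and these sweep out a
round hemisphere.

Section \ref{sec:examples} gives examples. Theorem \ref{thm:focal} is proved in
Section \ref{sec:focal}, Theorems \ref{thm:half} and \ref{thm:clifford} in
Section \ref{sec:rigidity}, and Theorem \ref{thm:link} in
Section \ref{sec:links}.

\section{Examples and the role of the assumptions}\label{sec:examples}

\begin{example}\label{ex:product}
The product $M=S^2(1/\sqrt3)\times S^2(1/\sqrt3)$ has $m=3$ and $\Ric=3$. The
product $\Sigma$ of an equator with the second factor has $b_1(\Sigma)=1$ and
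\[
 r_i=r_f=\frac{\pi}{2\sqrt3}>\frac\pi4 .
\]
Both components of its complement are simply connected.
\end{example}

\begin{example}
Let $2\le p<m$, and scale the factors of $M=S^p\times S^{m-p+1}$ so that
$\Ric=m$. Then $q^{(p)}\ge0$, and the product of $S^p$ with an equator has
focal radius $\frac\pi2\sqrt{1-p/m}$. So the strict positivity of $q^{(p)}$ is
needed in Theorem \ref{thm:focal}. Also, $S^p\times\{\mathrm{pt}\}$ has focal
radius $\pi\sqrt{1-p/m}$, so the hypothesis on $\pi_1$ is needed in
Theorem \ref{thm:half}.
\end{example}

\begin{example}[The size of the error]\label{ex:sharp}
Let $2\le p<m/2$. We construct an incomplete $M$ with $\Ric\ge m$ and
$q^{(p)}\ge1$ in which $\Sigma=S^p\times S^{m-p}$ has
\begin{equation}\label{eq:example}
 r_f=\frac\pi4\left(\sqrt{1-\frac pm}+\sqrt{\frac pm}\right)-\frac3{2m}.
\end{equation}
This is $\frac\pi4+(\frac\pi4+o(1))\sqrt{p/m}$ as $p/m\to0$.

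Choose a smooth $\zeta:\RR\to[0,1]$ equal to $1$ for $t\le-\sigma$ and to $0$ for
$t\ge0$. Solve
\[
 p\,\phi''=-\bigl(\zeta+m(1-\zeta)\bigr)\phi,\qquad
 (m-p)\,\psi''=-m\zeta\psi,
\]
with $\phi=1$, $\phi'=0$ at $t=-\pi/2$, and $\psi=1$ for $t\ge0$. On the
interval around $0$ where both are positive, $\phi'\le0\le\psi'$.

As $\sigma\to0$, the left endpoint of this interval tends to
$-\frac\pi2\sqrt{1-p/m}$, and $-\phi'(0)/\phi(0)$ tends to
\[
 a=\frac1{\sqrt p}\tan\frac{\pi}{2\sqrt p}<\frac3p .
\]
The right endpoint therefore tends to
\[
 \sqrt{\frac pm}\left(\frac\pi2-\arctan\Bigl(a\sqrt{\frac pm}\Bigr)\right)
 >\frac\pi2\sqrt{\frac pm}-\frac3m .
\]
Thus, for small $\sigma$, there is an open interval $I$ whose length is twice
\eqref{eq:example} and on whose closure $\phi,\psi>0$. On $M=I\times\Sigma$ take
\[
 g=dt^2+\lambda^2\phi^2g_{S^p}+\lambda^2\psi^2g_{S^{m-p}} .
\]
The curvature operator is diagonal in an adapted frame. Hence $\Ric$ is
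diagonal, and $q^{(p)}e^J=\bigl(\sum_{i\in J,\,j\notin J}K_{ij}\bigr)e^J$ for
each multi-index $J$.

As $\lambda\to0$, the curvatures of planes tangent to one sphere tend uniformly
to $+\infty$, and the other $K_{ij}$ do not change. For small $\lambda$ it thus
suffices to check the direction $\partial_t$ and the volume form of $S^p$. For
these,
\[
 -p\frac{\phi''}\phi-(m-p)\frac{\psi''}\psi\ge m,\qquad
 -p\frac{\phi''}\phi-p(m-p)\frac{\phi'\psi'}{\phi\psi}\ge1 .
\]
The middle slice has focal radius \eqref{eq:example}.
\end{example}

\section{Proof of the focal radius estimate}\label{sec:focal}

With $\eta$ as in \eqref{eq:eta}, put
\[
 \eps=2\eta,\qquad L=m\eps,\qquad \Lambda=m\eps^2 .
\]
Then
\begin{equation}\label{eq:Lambda}
 e^{\Lambda/4}\ge\left(\frac{2m}p\right)^p,\qquad
 e^{\Lambda/4}\ge\frac m\kappa .
\end{equation}
Both estimates in Theorem \ref{thm:focal} follow from one vanishing statement.

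\begin{proposition}\label{prop:vanish}
Let $\Omega^{m+1}$ satisfy $\Ric\ge0$ and $q^{(p)}\ge\kappa$. Let
$s:\Omega\to(-\infty,5\eps)$ be continuous, with $\{s\le c\}$ compact for all
$c<5\eps$. Suppose that on $\{s>0\}$ the function $s$ is smooth and
\begin{equation}\label{eq:H}
 |\nabla s|=1,\qquad ms\le-\Delta s\le\frac m{5\eps-s}.
\end{equation}
Then $H^p(\Omega;\RR)=0$.
\end{proposition}

The compact manifold $N=\{s\le4\eps\}$ is a deformation retract of $\Omega$. By
Hodge theory with absolute boundary conditions \cite{Schwarz}, each class in
$H^p(N;\RR)$ contains a smooth form $\omega$ of least $L^2$ norm, and
$d\omega=d^*\omega=0$. Fix such a form and set
\[
 E_{\rm in}=\int_{\{2\eps\le s\le3\eps\}}|\omega|^2,\qquad
 E_{\rm out}=\int_{\{3\eps\le s\le4\eps\}}|\omega|^2 .
\]
We bound $E_{\rm out}$ from above and from below.

\begin{lemma}\label{lem:upper}
We have $E_{\rm out}\le2(2\eps^2)^{-p}E_{\rm in}$.
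\end{lemma}

\begin{proof}
Identify the level sets in $\{s>0\}$ by the flow of $\nabla s$. Let $A$ be their
shape operator and $J$ their volume density, and put $h=-\Delta s>0$. The
traced Riccati equation gives
\[
 \partial_sh=|A|^2+\Ric(\nabla s,\nabla s)\ge|A|^2 .
\]
Let $\alpha$ be a $p$-form on the level sets that is independent of $s$. A sum
of $p$ principal curvatures has absolute value at most $\sqrt p\,|A|$, so
$\partial_s|\alpha|^2\le2\sqrt p\,|A||\alpha|^2$. Wherever $\alpha\ne0$,
\[
 \partial_s\log\bigl(|\alpha|^2J\bigr)\le2\sqrt p\,|A|-h
 \le\frac{p|A|^2}h\le p\,\partial_s\log h .
\]
Hence $|\alpha|^2Jh^{-p}$ is nonincreasing. For $2\eps\le s\le4\eps$,
\eqref{eq:H} gives $2m\eps\le h\le m/\eps$. In this range $|\alpha|^2J$ can
therefore increase by a factor of at most $(2\eps^2)^{-p}$.

Fix $c\in[2\eps,3\eps]$, and let $P:N\to\{s\le c\}$ be the retraction along the
flow. Smoothing $\min\{s,c\}$ shows that $P^*\omega$ is an $L^2$ limit of smooth
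forms cohomologous to $\omega$. Thus $\|\omega\|_{L^2}\le\|P^*\omega\|_{L^2}$.
The two forms agree on $\{s<c\}$. On $\{s>c\}$, the form $P^*\omega$ is the
$s$-independent extension of the tangential part of $\omega$ on $\{s=c\}$.
Consequently
\[
 E_{\rm out}\le\int_{N\cap\{s\ge c\}}|\omega|^2
 \le\int_{N\cap\{s\ge c\}}|P^*\omega|^2
 \le2\eps(2\eps^2)^{-p}\int_{\{s=c\}}|\omega|^2 .
\]
Now average over $c$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $E_{\rm out}\ge\sinh^2(\Lambda/2)\,E_{\rm in}$. If $E_{\rm out}=0$, then
$\omega=0$.
\end{lemma}

\begin{proof}
Let $\chi=1$ for $s\le3\eps$, and
\[
 \chi=\frac{\sinh\bigl(L(4\eps-s)/2\bigr)}{\sinh(\Lambda/2)}
 \qquad\text{for }3\eps\le s\le4\eps .
\]
This is a Lipschitz function vanishing on $\partial N$. Pairing
$\nabla^*\nabla\omega+q^{(p)}\omega=0$ with $\chi^2\omega$ gives
\begin{equation}\label{eq:cacc}
 \int_N|\nabla(\chi\omega)|^2+\kappa\int_N\chi^2|\omega|^2
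 \le\int_N(\chi')^2|\omega|^2 .
\end{equation}
This implies the second assertion.

For the first, let $X=\xi(s)\nabla s$, where $\xi=0$ for $s\le\eps$ and
\[
 \xi=\min\left\{\frac{2\kappa}L\bigl(e^{L(s-\eps)/2}-1\bigr),\ \frac L2\right\}
 \qquad\text{for }s\ge\eps .
\]
Expanding $\int_N|\nabla(\chi\omega)-X^\flat\otimes\chi\omega|^2\ge0$ and
integrating by parts, we get
\[
 \int_N|\nabla(\chi\omega)|^2
 \ge-\int_N\bigl(\operatorname{div}X+|X|^2\bigr)\chi^2|\omega|^2 .
\]
By \eqref{eq:H}, $\operatorname{div}X\le\xi'-L\xi$. Hence \eqref{eq:cacc} yields
\begin{equation}\label{eq:agmon}
 \int_NW\chi^2|\omega|^2\le\int_N(\chi')^2|\omega|^2,\qquad
 W=\kappa+L\xi-\xi^2-\xi' .
\end{equation}

Where $\xi$ is increasing, $\xi'=\kappa+L\xi/2$ and $\xi\le L/2$. It follows
that $W\ge0$ almost everywhere. From $e^x-1\ge xe^{x/2}$ and \eqref{eq:Lambda},
\[
 \frac{2\kappa}L\bigl(e^{\Lambda/2}-1\bigr)\ge\kappa\eps e^{\Lambda/4}\ge L .
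\]
So $\xi=L/2$ and $W\ge L^2/4$ for $s\ge2\eps$. Finally, for $s>3\eps$,
\[
 (\chi')^2-\frac{L^2}4\chi^2=\frac{L^2}{4\sinh^2(\Lambda/2)} .
\]
Substituting these facts in \eqref{eq:agmon} proves the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vanish}]
By \eqref{eq:Lambda}, $e^\Lambda\ge16$ and $2\eps^2=2\Lambda/m\ge p/m$. Therefore
\[
 \sinh^2\frac\Lambda2\ge\frac{e^\Lambda}5
 \ge\frac15\left(\frac{2m}p\right)^{4p}
 >2\left(\frac mp\right)^p\ge2(2\eps^2)^{-p}.
\]
The two lemmas now force $E_{\rm in}=E_{\rm out}=0$, and then $\omega=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:focal}}

Along a family of parallel hypersurfaces, $\Ric\ge m$ gives $H'\le-H^2/m-m$.
Suppose that, seen from a given time, the family is nonsingular on the open
interval extending $a$ backwards and $b$ forwards. Riccati comparison gives
$a+b\le\pi$ and
\begin{equation}\label{eq:riccati}
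 -m\cot b\le H\le m\cot a .
\end{equation}

Let $F$ be a two-sided hypersurface, and suppose that
$r_f>r:=\pi/4+5\eps/2$. Then $r<\pi/2$. Give $\Omega=\Sigma\times(-r,r)$ the
metric $\Phi^*g$, and put $s=|t|+r-\pi/2$. Where $s>0$, we apply
\eqref{eq:riccati} in the direction $\nabla s$ with $a=\pi/2+s$ and $b=5\eps-s$:
\[
 m\tan s\le-\Delta s\le m\cot(5\eps-s).
\]
This implies \eqref{eq:H}. Proposition \ref{prop:vanish} gives
$b_p(\Sigma)=b_p(\Omega)=0$, a contradiction.

For a general immersion, suppose that $r_f>r:=\pi/2+5\eps$. Let $\Omega$ be the
bundle of normal vectors $v$ with $|v|<r$, with the pullback metric, and put
$s=|v|-\pi/2$. The same values of $a$ and $b$ apply, and we reach the same
contradiction. \qed

\section{Proof of the sharp bounds and rigidity}\label{sec:rigidity}

The arguments of this section share the following setting.
\begin{itemize}
\item[$(*)$] The manifold $M^{m+1}$ satisfies $\Ric\ge m$, and $\Omega$ is a
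connected manifold with a local isometry $\Omega\to M$. The subset
$K\subset\Omega$ is path connected, and $\pi_1(K)\to\pi_1(\Omega)$ has infinite
image.
\end{itemize}
For $y\in\Omega$, let $D(y)$ be the radius of the largest open ball in
$T_y\Omega$ on which the exponential map of $\Omega$ is defined. By the
Hopf--Rinow argument, closed balls about $y$ of radius less than $D(y)$ are
compact. Hence $D(y)$ is the least length of a divergent path from $y$, that is,
a path which leaves every compact set. If it is finite, it is attained by a
geodesic, and $D$ is $1$-Lipschitz. These properties pass to the universal
cover $\widetilde\Omega$. We write $d$ for the distance of $\widetilde\Omega$ and
$d_y=d(y,\cdot)$.

\subsection{Minimizing geodesics in the cover}

\begin{lemma}\label{lem:geodesic}
If $y,z\in\widetilde\Omega$ and $d(y,z)<D(y)+D(z)$, then $y$ and $z$ are joined
by a minimizing geodesic. On the open set $\{d_y<D(y)+D\}\cap\{d_y<\pi\}$ we
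have, in the weak sense,
\begin{equation}\label{eq:laplace}
 \Delta\cos d_y\ge-(m+1)\cos d_y .
\end{equation}
\end{lemma}

\begin{proof}
Choose $a<D(y)$ and $b<D(z)$ with $a+b>d(y,z)$. A minimizing sequence of paths
eventually lies in the compact set $\overline B(y,a)\cup\overline B(z,b)$, so it
subconverges to a minimizing geodesic. Calabi's proof \cite{Calabi} of
$\Delta d_y\le m\cot d_y$ uses only the existence of such geodesics, and
\eqref{eq:laplace} follows.
\end{proof}

\begin{lemma}\label{lem:myers}
Assume $(*)$, and let $D\ge\ell>0$ on $K$. If $x\in\widetilde\Omega$ lies over
$K$ and $0<a<2\ell$, there is a point $y$ over $K$ with $d(x,y)=a$.
Consequently $\ell\le\pi/2$.
\end{lemma}

\begin{proof}
The ball $\overline B(x,a/2)$ is compact, so it meets only finitely many of its
translates. Thus only finitely many deck transformations move $x$ by less than
$a$. By $(*)$, infinitely many translates of $x$ are joined to $x$ by paths lying
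over $K$. One of these paths contains the required point $y$.
Lemma \ref{lem:geodesic} gives a minimizing geodesic of length $a$, and the
second variation formula gives $a\le\pi$.
\end{proof}

\subsection{A round hemisphere in the equality case}

Suppose now that $M$ is complete and $D\ge\pi/2$ on $K$. For $x\in K$, let $S_x$
be the unit tangent sphere. Let $N_x\subset S_x$ be the closed set of directions
whose geodesic in $\Omega$ is not defined at time $\pi/2$. We identify
$T_x\Omega$ with a tangent space of $M$, and write $\exp_x$ for the exponential
map of $M$.

\begin{proposition}\label{prop:hemisphere}
Assume $(*)$, with $M$ complete and $D\ge\pi/2$ on $K$. Suppose that a smooth
curve $k:(-1,1)\to K$ has $k(0)=x$ and $k'(0)=v\ne0$. Then
$N_x\subset v^\perp$, and $S_x\setminus N_x$ has a component $C$ with the
following properties.
\begin{enumerate}
\item[(i)] $\exp_x^*g=d\tau^2+\sin^2\tau\,g_{S_x}$ at the points $\tau u$ with
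$u\in\overline C$ and $0<\tau<\pi$.
\item[(ii)] All sectional curvatures of $M$ equal $1$ at the points
$\exp_x(\tau u)$ with $u\in\overline C$ and $0\le\tau\le\pi$.
\end{enumerate}
If $N_x=S_x\cap v^\perp$, then $C$ is an open hemisphere bounded by $N_x$.
Otherwise $M$ has constant curvature $1$. In both cases
$\overline C\supset S_x\cap v^\perp$.
\end{proposition}

\begin{proof}
If $u\in N_x$ were not orthogonal to $v$, the first variation formula would give
a divergent path of length less than $\pi/2$ from a nearby point of $k$. Hence
$N_x\subset v^\perp$. In particular, $N_x$ has measure zero.

Lift $x$ to $\widetilde\Omega$, and let $B$ be a normal ball about $x$ of radius
$\rho<\pi/4$. Let $O\subset B\setminus\{x\}$ be the cone over $S_x\setminus N_x$.
We have
\begin{equation}\label{eq:D}
 D\ge\frac\pi2-d_x\quad\text{on }B,\qquad
 D>\frac\pi2-d_x\quad\text{on }O .
\end{equation}
Indeed, equality at $z$ produces a divergent path of length $\pi/2$ from $x$
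through $z$. Such a path cannot be shortened, so it is a geodesic with initial
direction in $N_x$.

By Lemma \ref{lem:myers}, there are points $y_i$ over $K$ with
$d(x,y_i)=\pi-\delta_i$ and $\delta_i\downarrow0$. After passing to a
subsequence, $d_{y_i}$ converges uniformly on $B$ to a function $b$, and
$b+d_x\ge\pi$.

\emph{Step 1: $b+d_x=\pi$ at some point of $O$.}
Suppose not. Since $O$ has full measure in $B$, the sets
\[
 G_i=\{z\in B:\ d_x(z)+d_{y_i}(z)<\pi\}
\]
have volume tending to zero. Define
\[
 w_i=\cos d_x+\cos d_{y_i}
 =2\cos\frac{d_x+d_{y_i}}2\,\cos\frac{d_x-d_{y_i}}2\quad\text{on }G_i,
\]
and $w_i=0$ on $B\setminus G_i$. Then $w_i$ is Lipschitz and
$0\le w_i\le2\sin(\delta_i/2)$. By \eqref{eq:D}, we have $d_{y_i}<D(y_i)+D$ on
$G_i$, so \eqref{eq:laplace} applies there to both distance functions. As $w_i$
is nonnegative and vanishes off $G_i$, it satisfies $\Delta w_i\ge-(m+1)w_i$
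weakly on all of $B$.

Let $z_i$ be the point at distance $\rho/2$ from $x$ on a minimizing geodesic
from $x$ to $y_i$. The local boundedness estimate for subsolutions
\cite[Theorem 8.17]{GT} gives a constant $c$, independent of $i$, such that
\[
 2\sin\frac{\delta_i}2\,\sin\frac{\rho+\delta_i}2
 =w_i(z_i)\le c\|w_i\|_{L^2(B)}
 \le2c\sin\frac{\delta_i}2\,\operatorname{vol}(G_i)^{1/2}.
\]
This is impossible for large $i$.

\emph{Step 2: $b+d_x=\pi$ on a component of $O$.}
Let $z\in O$ be a point of equality. By \eqref{eq:D}, $b(z)<\pi/2+D(z)$, and
also $b(z)<\pi$. So \eqref{eq:laplace} holds for $y_i$ on a fixed neighborhood
of $z$, for all large $i$. On this neighborhood $w=\cos d_x+\cos b$ satisfies
\[
 w\le0,\qquad w(z)=0,\qquad \Delta w\ge-(m+1)w\ge0 .
\]
By the strong maximum principle, $w$ vanishes near $z$. The set of equality is
thus open and closed in $O$. It contains the cone over a component $C$ of
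$S_x\setminus N_x$.

\emph{Step 3: roundness.}
Let $u\in C$, let $\gamma(\tau)=\exp_x(\tau u)$, and let $z\in O$ be the point at
distance $a<\rho$ from $x$ in the direction $u$. As in Step 2, for large $i$
there is a minimizing geodesic from $z$ to $y_i$. The lengths of these geodesics
tend to $\pi-a$. Along any limit of them, $b=\pi-d_x$ initially decreases at
unit speed, so the limit is radial. Their projections to $M$ therefore converge
to $\gamma|_{[a,\pi]}$, which inherits a nonnegative index form. Letting
$a\to0$, we see that the index form $I$ of $\gamma|_{[0,\pi]}$ is nonnegative.

For a parallel orthonormal frame $E_1,\dots,E_m$ normal to $\gamma$,
\[
 \sum_jI(\sin\tau\,E_j,\sin\tau\,E_j)
 =\int_0^\pi\sin^2\tau\,\bigl(m-\Ric(\gamma',\gamma')\bigr)\,d\tau\le0 .
\]
Hence every $\sin\tau\,E_j$ is a Jacobi field. This proves (i) and (ii) on the
open set where $u\in C$ and $0<\tau<\pi$. The remaining points follow by
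continuity.

Finally, if $N_x$ is a proper subset of the equator, then $S_x\setminus N_x$ is
connected and $\overline C=S_x$. Since $\operatorname{diam}M\le\pi$, property
(ii) then covers all of $M$.
\end{proof}

Once the curvature is constant, the position of the sets is easy to determine.

\begin{lemma}\label{lem:sphere}
Let $M$ be complete of constant curvature $1$. Let $Z\subset M$ be closed and
$K\subset M$ path connected, with $\operatorname{dist}(K,Z)\ge\pi/2$. Suppose
that $\pi_1(K)\to\pi_1(M\setminus Z)$ has infinite image. Then the preimage
$\widehat K\subset S^{m+1}$ is a great circle, and the preimage $\widehat Z$ lies
in the orthogonal great sphere.
\end{lemma}

\begin{proof}
The set $P=\{y:\langle y,z\rangle\le0\text{ for all }z\in\widehat Z\}$ contains
$\widehat K$ and misses $\widehat Z$. As the covering is finite, loops in
$\widehat K$ represent infinitely many classes in $S^{m+1}\setminus\widehat Z$,
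and hence in $P$. Now $P$ is the intersection of the sphere with a convex cone,
so it is contractible or a great sphere. It must therefore be a great circle,
and $\widehat K$ must be all of it. Since $P=-P$, the set $\widehat Z$ is
orthogonal to $P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:half}}

Let $0<r\le r_f(F,M)$. Let $\Omega$ be the bundle of normal vectors of length less
than $r$, with the pullback metric, and let $K$ be the zero section. Then $(*)$
holds. By the Gauss lemma the length of a normal vector is a $1$-Lipschitz
function on $\Omega$, so $D\ge r$ on $K$. Lemma \ref{lem:myers} gives
$r\le\pi/2$.

Suppose that $M$ is complete and $r=\pi/2$. Since $\dim\Sigma\ge1$,
Proposition \ref{prop:hemisphere} applies at every point of $K$. The sectional
curvatures therefore equal $1$ along every normal geodesic of length at most
$\pi$. These geodesics cover $M$, so $M$ has constant curvature $1$.

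A nonzero principal curvature would now produce a focal point at distance less
than $\pi/2$. Hence $F$ is totally geodesic. If $\dim\Sigma\ge2$, then $\Sigma$
would have curvature $1$ and finite fundamental group. So $F$ is a closed
geodesic. \qed

\subsection{Proof of Theorem \ref{thm:clifford}}

The manifold $M$ is compact with finite fundamental group, so $\Sigma$ separates
it into two components $U$ and $V$. The Mayer--Vietoris sequence
\[
 H_2(M;\RR)\to H_1(\Sigma;\RR)\to H_1(U;\RR)\oplus H_1(V;\RR)
\]
shows that one of them has infinite fundamental group if $b_1(\Sigma)>b_2(M)$.
Assume that $\pi_1(U)$ is infinite, and let $\nu$ point into $V$. With
$r=r_i(\Sigma,M)$, set
\[
 K=\{x\in U:\operatorname{dist}(x,\Sigma)\ge r\},\qquad
 Z=\{x\in V:\operatorname{dist}(x,\Sigma)\ge r\}.
\]
The complement of $K\cup Z$ is the embedded collar $\Phi(\Sigma\times(-r,r))$.
Along its normal geodesics, both $U$ and $\Omega=M\setminus Z$ deformation retract
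onto $K$. Thus $(*)$ holds, and $D=\operatorname{dist}(\cdot,Z)\ge2r$ on $K$.
Lemma \ref{lem:myers} gives $r\le\pi/4$.

Suppose that $r=\pi/4$. We first show that $M$ has constant curvature $1$.
Consider
\[
 f=\Phi(\cdot,-\pi/4):\Sigma\to K,\qquad
 \Sigma'=\{\xi\in\Sigma:\ df_\xi\ne0\}.
\]
The boundary of $K$ is $f(\Sigma)$. If $f$ were constant, then $K$ would be a
point, because a point does not disconnect $M$. So $\Sigma'$ is open and nonempty.

Let $\xi\in\Sigma'$ and $x=f(\xi)$. There is a smooth curve $k$ in $f(\Sigma)$
with $k(0)=x$ and $v=k'(0)\ne0$. By Proposition \ref{prop:hemisphere}, either
$M$ has constant curvature $1$, or $N_x=S_x\cap v^\perp$. We may assume that the
second case occurs for every such $\xi$. After reversing $k$ if necessary,
$C$ is the hemisphere containing $v/|v|$.

Identify $T_xM$ with $T_{e_0}S^{m+1}$ so that $v/|v|=e_1$. By property (i), the
map $\Psi=\exp_x\circ\exp_{e_0}^{-1}$ is a local isometry on
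\[
 Q=\{y\in S^{m+1}:\ y_0\ge0,\ y_1\ge0\}.
\]
Since $N_x$ is the whole equator, $\Psi$ maps $S_0=\{y_0=y_1=0\}$ into $Z$. For
small $\sigma>0$ we have $k(\sigma)=\Psi(y)$ with $y\in Q$ close to $e_0$. A
shortest arc from $y$ to $S_0$ lies in $Q$, and so
\[
 \frac\pi2\le\operatorname{dist}(k(\sigma),Z)\le\operatorname{dist}(y,S_0).
\]
This puts $y$ on the circle $c(\theta)=\cos\theta\,e_0+\sin\theta\,e_1$. Hence
$\Psi(c(\theta))\in K$ for $0\le\theta\le\theta_0$, with some $\theta_0>0$.

For such $\theta$ and for $w\in S_0$, the map $\Psi$ sends the arc from
$c(\theta)$ to $w$ to a path of length $\pi/2$ from $K$ to $Z$. The midpoint of
this path lies on $\Sigma$. Thus $\Psi$ maps the piece
\[
 \left\{\frac{c(\theta)+w}{\sqrt2}:\ 0\le\theta\le\theta_0,\ w\in S_0\right\}
\]
of the Clifford hypersurface into $\Sigma$, and its image contains $\xi$. We
conclude that:
\begin{enumerate}
\item[(a)] the principal curvatures at $\xi$ are $-1,1,\dots,1$;
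\item[(b)] all sectional curvatures equal $1$ at $\Phi(\xi,t)$ for $|t|\le\pi/4$.
\end{enumerate}

These are closed conditions on $\xi$. They also imply $df_\xi\ne0$, since the
Jacobi field belonging to the principal curvature $-1$ has length
$\cos t-\sin t$. So $\Sigma'$ is closed, and (a) and (b) hold on all of $\Sigma$.
Every normal geodesic then has focal points at $t=\pm\pi/4$, and cannot minimize
the distance to $\Sigma$ beyond them. Hence
$M=\Phi(\Sigma\times[-\pi/4,\pi/4])$, and $M$ has constant curvature $1$ by (b).

By Lemma \ref{lem:sphere}, the preimage of $K$ in $S^{m+1}$ is a great circle.
The preimage of $\Sigma$ is a closed hypersurface at constant distance $\pi/4$
from this circle, so it is the Clifford hypersurface. \qed

\section{Linked sets}\label{sec:links}

The proofs above use the hypersurface only to produce two distant sets. They
apply equally when the sets are given in advance, without any regularity of the
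second one.

\begin{proof}[Proof of Theorem \ref{thm:link}]
Let $K$ be the image of $\gamma$, and let $\Omega$ be the component of
$M\setminus Z$ containing it. Then $(*)$ holds with
$D=\operatorname{dist}(\cdot,Z)$, and Lemma \ref{lem:myers} gives the inequality.

In the equality case, Proposition \ref{prop:hemisphere} applies at every point
of $\gamma$. The sectional curvatures therefore equal $1$ along every geodesic of
length at most $\pi$ normal to $\gamma$. Every point of $M$ lies on such a
geodesic, so $M$ has constant curvature $1$. Lemma \ref{lem:sphere} completes the
proof.
\end{proof}

In particular, let $M$ be a rational homology sphere with $\Ric\ge m$. A closed
curve and a cycle of codimension two with nonzero linking number are then at
distance at most $\pi/2$.

\end{document}
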